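\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=0.9in]{geometry}
\usepackage{titlesec}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{constr}{Construction}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}

\title{Coloring the triangles of a planar point set with $(1/24+o(1))n^3$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em triangle graph} of a planar point set has the triangles spanned by the set as its vertices, two being adjacent when their interiors meet.
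Fabila-Monroy and Wood (2012) conjectured that, among sets of $n$ points in general position, its chromatic number is largest for points in convex position, where it is about $n^3/24$. They proved an upper bound of about $n^3/19.259$.
We prove the conjecture asymptotically: $(1/24+o(1))n^3$ colors always suffice.

For the fractional chromatic number we prove the conjectured value exactly, for every $n$.
The main tool is a partition of the directed $(\le k)$-edges of a point set into $\binom{k+2}{2}$ convex polygons.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points in the plane, no three on a line. A {\em triangle of $P$} is the convex hull of three of its points, and a {\em packing} is a family of triangles of $P$ with pairwise disjoint interiors. The {\em triangle graph} $G_P$ has the $\binom n3$ triangles of $P$ as vertices, and two triangles are adjacent if they have a common interior point. Thus the cliques of $G_P$ are the intersecting families of open triangles, and its independent sets are the packings. The chromatic number $\chi(G_P)$ is the least number of packings into which the triangles can be divided. Equivalently, it is the least number of triangulations of subsets of $P$ that together display every triangle as a face~\cite{FW}. In this paper we study how large this number can be.

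\subsection{Coloring triangle graphs.}

The relevant function is
\[
\Delta(n)=\left\{\begin{array}{ll}
\dfrac{n(n^2-1)}{24} & \mbox{ if $n$ is odd}\\[10pt]
\dfrac{n(n^2-4)}{24} & \mbox{ if $n$ is even,}
\end{array}\right.
\]
the largest number of directed triangles in a tournament on $n$ vertices. Boros and F\"uredi~\cite{BF77,BF84} showed that no point of the plane is interior to more than $\Delta(n)$ triangles of $P$, and that some point is interior to at least $n^3/27-O(n^2)$ of them. For $P$ in convex position, results of Cano, Barba, Sakai and Urrutia~\cite{CBSU} give $\omega(G_P)=\chi(G_P)=\Delta(n)$; a proof can be found in~\cite[Appendix A]{FW}. In the same appendix, Fabila-Monroy and Wood conjectured that convex position is extremal for both parameters.

\begin{conj}[Fabila-Monroy and Wood~\cite{FW}]\label{conj:FW}
Over all sets $P$ of $n$ points in general position,
\begin{enumerate}
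\item[{\rm (a)}] the maximum of $\omega(G_P)$ is $\Delta(n)$, and
\item[{\rm (b)}] the maximum of $\chi(G_P)$ is $\Delta(n)$.
\end{enumerate}
\end{conj}

The question in part (a) was raised again by Frankl, Holmsen and Kupavskii~\cite{FHK}. It was answered by F\"uredi, Mubayi, O'Neill and Verstra\"ete~\cite[Theorem 1]{FMOV}, who direct each pair of points according to the side on which the triangles of the clique lie, and then count directed triangles. Their argument does not produce a coloring. For part (b), Fabila-Monroy and Wood checked all sets of at most seven points by computer, and used a recursive division of the plane into six sectors to prove
\[
\chi(G_P)\le \frac{27}{520}\,n^3+O(n^2)=\frac{n^3}{19.259\ldots}+O(n^2).
\]
To our knowledge this bound has not been improved since. Our main result determines the correct constant.

\begin{thm}\label{thm:main}
The maximum of $\chi(G_P)$ over all sets $P$ of $n$ points in general position is
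\[
(1+o(1))\,\Delta(n)=\Bigl(\frac1{24}+o(1)\Bigr)n^3 .
\]
\end{thm}

A {\em fractional coloring} of $G_P$ gives non-negative weights to the packings so that, for each triangle, the packings containing it have total weight at least $1$. The least possible sum of all the weights is the {\em fractional chromatic number} $\chi_f(G_P)$, and $\omega\le\chi_f\le\chi$. We deduce Theorem~\ref{thm:main} from the fractional form of Conjecture~\ref{conj:FW}(b), which we prove with no error term.

\begin{thm}\label{thm:frac}
For every $n\ge3$ and every set $P$ of $n$ points in general position, $\chi_f(G_P)\le\Delta(n)$. Equality holds for points in convex position.
\end{thm}

If $\FF$ is a family of triangles of $P$, then in a fractional coloring the weighted sum of the numbers $|\FF\cap I|$ over all packings $I$ is at least $|\FF|$. So Theorem~\ref{thm:frac} has the following consequence, whose case $s=1$ is Conjecture~\ref{conj:FW}(a).

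\begin{cor}\label{cor:matching}
A family of triangles of $P$ containing no packing of size $s+1$ has at most $s\,\Delta(n)$ members.
\end{cor}

We do not prove the exact inequality $\chi(G_P)\le\Delta(n)$ for all $P$. We do obtain it for a class of sets that contains every centrally symmetric set and every set of even size in convex position.

\begin{thm}\label{thm:crossing}
If the $n$ points of $P$ are the endpoints of $n/2$ pairwise crossing segments, then $\chi(G_P)\le\Delta(n)$. If $P$ is centrally symmetric, then $\omega(G_P)=\chi(G_P)=\Delta(n)$.
\end{thm}

\subsection{Convex cycles.}

A {\em directed edge} of $P$ is an ordered pair $e=(u,v)$ of distinct points of $P$. Let $R(e)$ be the set of points of $P$ strictly to the right of the line directed from $u$ to $v$, and let
\[
E_k(P)=\{e: |R(e)|\le k\}
\]
be the set of {\em $(\le k)$-edges}. A {\em convex cycle} is the set of sides of a convex polygon with vertices in $P$, directed counterclockwise. We allow the degenerate polygon with the two sides $(u,v)$ and $(v,u)$. The geometric core of the paper is the next theorem.

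\begin{thm}\label{thm:cycles}
Let $P$ be a set of $n$ points in general position and let $0\le k\le n-2$. Then $E_k(P)$ can be partitioned into $\binom{k+2}{2}$ convex cycles.
\end{thm}

When $k<(n-2)/2$ no cycle in the partition is degenerate. Theorem~\ref{thm:cycles} is therefore a structural form of the bound $|E_k(P)|\ge3\binom{k+2}{2}$ of \'Abrego and Fern\'andez-Merchant~\cite{AF} and of Lov\'asz, Vesztergombi, Wagner and Welzl~\cite{LVWW}. Its proof combines two known devices. One is the rotating line of Erd\H os, Lov\'asz, Simmons and Straus~\cite{ELSS}, in the form used by Dey~\cite{Dey} to split $k$-edges into convex chains. The other is induction by deleting vertices of the convex hull, as in the work of Aichholzer, Garc\'ia, Orden and Ramos~\cite{AGOR}. The additional point here is that the deleted vertex closes all the chains up into polygons.

The constant $1/24$ arises as follows. Direct every pair of points so that the majority of $P$ is on its left. By Theorem~\ref{thm:cycles}, the resulting tournament splits into about $n^2/8$ convex cycles. For each cycle, we cover the triangles having a side on that cycle by packings of total weight $n$. This covers every triangle three times, once from each side, and $\frac13\cdot n\cdot \frac{n^2}{8}=\frac{n^3}{24}$.

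\subsection{Summary of results.}

The table lists the upper bounds valid for all sets of $n$ points in general position. All three parameters equal $\Delta(n)$ in convex position.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}
\hline
Parameter & Earlier upper bound & Upper bound here & Source\\
\hline\hline
$\omega(G_P)$ & $\Delta(n)$ \ \cite{FMOV} & $\Delta(n)$ (a new proof) & Corollary~\ref{cor:matching}\\
\hline
$\chi_f(G_P)$ & $\frac{27}{520}n^3+O(n^2)$ \ \cite{FW} & $\Delta(n)$ & Theorem~\ref{thm:frac}\\
\hline
$\chi(G_P)$ & $\frac{27}{520}n^3+O(n^2)$ \ \cite{FW} & $(1+o(1))\Delta(n)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\subsection{Organization.}

Section~\ref{sec:constructions} describes the cliques that give the lower bounds and the packings from which our colorings are built. Theorem~\ref{thm:cycles} is proved in Section~\ref{sec:cycles}, Theorem~\ref{thm:frac} in Section~\ref{sec:frac}, Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:crossing} in Section~\ref{sec:crossing}. Section~\ref{sec:remarks} lists what remains open.

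\subsection{Notation.}

All point sets are in general position. For a directed edge $e$, we write $L(e)$ for the closed half-plane to the left of $e$. So a point of $P$ lies in $L(e)$ exactly when it is not in $R(e)$. If $x\in P$ is not an endpoint of $e$, then $T(e,x)$ is the triangle with side $e$ and opposite vertex $x$. A polygon bounded by a convex cycle $C$ is contained in $L(e)$ for every $e\in C$. In a hypergraph, the {\em degree} of a vertex and the {\em codegree} of a pair of vertices count the edges containing them, and a {\em cover} is a set of edges whose union is the whole vertex set. Asymptotic notation refers to $n\to\infty$ and is uniform in $P$.

\section{Constructions}\label{sec:constructions}

\begin{constr}[A clique of size $\Delta(n)$]\label{con:clique}
Let $P$ be the vertex set of a regular $n$-gon, and choose a point close enough to its center and on no line spanned by $P$. Exactly $\Delta(n)$ triangles of $P$ contain this point in their interior~\cite{BF77,FW}. The graph $G_P$ is the same for all sets of $n$ points in convex position, so for each of them
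\begin{equation}\label{eq:lower}
\chi(G_P)\ge\chi_f(G_P)\ge\omega(G_P)\ge\Delta(n).
\end{equation}
\end{constr}

\begin{constr}[Packings around a convex cycle]\label{con:packing}
Let $C$ be a convex cycle and let $\pi$ be a linear order of $P$ with first point $y$. We form a family $\PP(C,\pi)$ by taking, for each $e\in C$ with $y\notin R(e)$,
\begin{itemize}
\item the {\em inner triangle} $T(e,y)$, provided $y$ is not an endpoint of $e$, and
\item the {\em outer triangle} $T(e,x_e)$, provided $R(e)\neq\emptyset$, where $x_e$ is the first point of $R(e)$ in $\pi$.
\end{itemize}
Edges $e\in C$ with $y\in R(e)$ contribute nothing. We call $y$, respectively $x_e$, the {\em apex} of the triangle. The construction is related to the pulling and placing triangulations described in~\cite{DRS}.
\end{constr}

\begin{lemma}\label{lem:packing}
The triangles listed in Construction~\ref{con:packing} have pairwise disjoint interiors. In particular, no triangle is listed twice, and $\PP(C,\pi)$ is a packing.
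\end{lemma}

\begin{proof}
Let $K$ be the polygon bounded by $C$. Take two entries of the list, built on edges $e$ and $f$ of $C$.

\medskip
{\bf Case 1.} {\em The first is inner and the second is outer.} Here $e=f$ is allowed. Since $f$ contributes, $y\in L(f)$. Also $e\subset K\subset L(f)$. So $T(e,y)\subset L(f)$, while the interior of $T(f,x_f)$ is disjoint from $L(f)$.

\medskip
{\bf Case 2.} {\em Both are outer and $x_e\ne x_f$.} We may suppose that $x_e$ precedes $x_f$ in $\pi$. As $x_f$ is the first point of $R(f)$, we have $x_e\notin R(f)$. So $T(e,x_e)\subset L(f)$, and we conclude as in Case 1.

\medskip
{\bf Case 3.} {\em Both are inner, or both are outer with $x_e=x_f$.} Now $e\neq f$, and the triangles have the same apex $z$. It lies strictly to the left of both edges or strictly to the right of both. Suppose that the triangles have a common interior point. The ray from $z$ through this point crosses the relative interior of $e$ and the relative interior of $f$. If $z$ is on the left, then the ray leaves $L(e)$ where it crosses $e$, so this crossing is the last point of $K$ on the ray. The same is true of its crossing with $f$. If $z$ is on the right, then in the same way both crossings are the first point of $K$ on the ray. In either case the relative interiors of $e$ and $f$ meet. As $e$ and $f$ are distinct edges of a convex cycle, $f$ must be the reverse of $e$. But then $z$ is to the left of one and to the right of the other, a contradiction.
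\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}: partitions into convex cycles}\label{sec:cycles}

The statement depends only on the orientations of the triples of $P$. After a small perturbation we may therefore assume that no two lines spanned by $P$ are parallel. Fix a vertex $p$ of the convex hull of $P$. Let $D$ consist of
\begin{itemize}
\item the edges of $E_k(P)$ that have $p$ as an endpoint, and
\item the edges $e$ with $|R(e)|=k$ that have $p$ strictly on their left.
\end{itemize}
Consider an edge $e$ not incident with $p$. Whichever side of $e$ contains $p$, we have $e\in E_k(P)\setminus D$ if and only if $|R(e)\setminus\{p\}|\le k-1$. Hence
\begin{equation}\label{eq:peel}
E_k(P)\setminus D=E_{k-1}(P\setminus\{p\}),
\end{equation}
where $E_{-1}=\emptyset$. We will partition $D$ into $k+1$ convex cycles. Since $k-1\le (n-1)-2$ and $\binom{k+1}{2}+(k+1)=\binom{k+2}{2}$, the theorem then follows from~\eqref{eq:peel} by induction on $k$.

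\subsection{Moving tokens.}

For an angle $\theta$, define the {\em height} of a point $x$ to be $h_\theta(x)=\langle x,(\cos\theta,\sin\theta)\rangle$. Rotate the plane so that all heights are distinct at $\theta=0$ and $p$ is the highest point. For a directed edge $e=(u,v)$, let $\theta(e)\in(0,2\pi)$ be the angle of the normal vector pointing to the right of $e$. These angles are distinct, and
\begin{equation}\label{eq:height}
h_\theta(v)-h_\theta(u)=|v-u|\,\sin(\theta-\theta(e)).
\end{equation}
List the points of $P$ from highest to lowest, and let $\theta$ increase from $0$ to $2\pi$. The list changes only at the angles $\theta(e)$. At $\theta(e)$, the points higher than $u$ and $v$ are those of $R(e)$. So by~\eqref{eq:height}, with $j=|R(e)|$, the point $u$ drops from position $j+1$ to position $j+2$ and $v$ rises from position $j+2$ to position $j+1$.

We maintain $k+1$ tokens on the points of $P$ by the following rule:
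\begin{quote}
each point that is higher than $p$ and is in one of the first $k+1$ positions carries one token, and all other tokens are on $p$.
\end{quote}
At $\theta=0$ and at $\theta=2\pi$ every token is on $p$.

\begin{claim}\label{cl:tokens}
Let $e=(u,v)$. If $e\in D$, then the rule is maintained at the angle $\theta(e)$ by moving one token from $u$ to $v$. If $e\notin D$, then it is maintained by moving nothing.
\end{claim}

\begin{proof}
Put $j=|R(e)|$. There are four cases.

If $u=p$, then $v$ becomes higher than $p$ and takes position $j+1$. It must receive a token exactly when $j\le k$. In that case $p$ was carrying $k+1-j\ge1$ tokens, and it passes one to $v$.

If $v=p$, then $u$ was in position $j+1$ and becomes lower than $p$. It carried a token exactly when $j\le k$, and this token returns to $p$.

If $p\in R(e)$, then $u$ and $v$ are both lower than $p$, so neither carries a token before or after the exchange.

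If $p$ is strictly to the left of $e$, then $u$ and $v$ are both higher than $p$. The set of points in the first $k+1$ positions changes only if $j=k$, and then $v$ replaces $u$.

So a token moves precisely when $e\in D$.
\end{proof}

\subsection{The path of a token is convex.}

By Claim~\ref{cl:tokens}, each token performs a closed walk from $p$ to $p$, and the edge sets of these $k+1$ walks partition $D$. At $\theta=\pi$ the point $p$ is the lowest of $n\ge k+2$ points, so it carries no token. Hence none of the walks is empty.

\begin{claim}\label{cl:convex}
The edges used by one token form a convex cycle.
\end{claim}

\begin{proof}
Let the token use $e_1,\dots,e_s$ in this order, so that $\theta(e_1)<\dots<\theta(e_s)$. Fix $i$ and put $\theta=\theta(e_i)$. Follow the closed walk from the head of $e_i$ to the tail of $e_i$, along $e_{i+1},\dots,e_s,e_1,\dots,e_{i-1}$. The angles of these edges, taken modulo $2\pi$ in the interval $(\theta,\theta+2\pi)$, are increasing. By~\eqref{eq:height}, the height $h_\theta$ does not increase along an edge with angle at most $\theta+\pi$, and does not decrease along an edge with larger angle. So the height first goes down and then goes up. It starts and ends at the common height of the two endpoints of $e_i$, and therefore never exceeds that value. In other words, the whole walk lies in $L(e_i)$.

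Since no three points are collinear, each $e_i$ is thus a side of the convex hull of the walk, directed counterclockwise. The edges $e_i$ are distinct and form a non-empty closed walk, so they are all of the sides.
\end{proof}

This partitions $D$ into $k+1$ convex cycles and proves Theorem~\ref{thm:cycles}. \qed

\section{Proof of Theorem~\ref{thm:frac}: fractional colorings}\label{sec:frac}

In view of~\eqref{eq:lower}, only the upper bound needs proof. We use Construction~\ref{con:packing} with a random order, in the spirit of the random sampling method of Clarkson and Shor~\cite{CS}. For a directed edge $e$ and a point $x\in P$ that is not an endpoint of $e$, define
\[
q(e,x)=\left\{\begin{array}{ll}
1 & \mbox{ if } x\notin R(e)\\[4pt]
\dfrac{n-|R(e)|}{|R(e)|} & \mbox{ if } x\in R(e).
\end{array}\right.
\]
Observe that
\begin{equation}\label{eq:q}
q(e,x)\ge1\quad\mbox{ whenever }\quad |R(e)|\le n/2.
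\end{equation}

\begin{lemma}\label{lem:prob}
Let $C$ be a convex cycle, let $e\in C$, and let $x\in P$ not be an endpoint of $e$. If $\pi$ is a uniformly random order of $P$, then $T(e,x)$ is the inner or outer triangle on $e$ in $\PP(C,\pi)$ with probability $q(e,x)/n$.
\end{lemma}

\begin{proof}
If $x\notin R(e)$, the event is that $x$ is the first point of $\pi$, and it has probability $1/n$. Suppose that $x\in R(e)$ and put $j=|R(e)|$. The first point of $\pi$ lies outside $R(e)$ with probability $(n-j)/n$. Given this, each point of $R(e)$ is equally likely to be $x_e$. So the probability is $(n-j)/(jn)$.
\end{proof}

Suppose that we are given a list of convex cycles $C$ with weights $\lambda(C)\geq 0$. Write $\lambda(e)$ for the total weight of the cycles containing the directed edge $e$. For each cycle $C$ in the list and each of the $n!$ orders $\pi$, give the packing $\PP(C,\pi)$ the weight $\frac n3\lambda(C)/n!$, adding the weights when a packing arises more than once. The sum of all the weights is
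\begin{equation}\label{eq:total}
\frac n3\sum_C\lambda(C).
\end{equation}
By Lemma~\ref{lem:packing}, a triangle is listed at most once in each $\PP(C,\pi)$. So by Lemma~\ref{lem:prob}, the packings containing a given triangle have total weight
\[
\frac13\sum\bigl(\lambda(e)\,q(e,x)+\lambda(\bar e)\,q(\bar e,x)\bigr).
\]
Here the sum is over the three sides of the triangle, $e$ and $\bar e$ are the two orientations of the side, and $x$ is the opposite vertex. We therefore have a fractional coloring as soon as
\begin{equation}\label{eq:need}
\lambda(e)\,q(e,x)+\lambda(\bar e)\,q(\bar e,x)\ge1\quad\mbox{ for every $e$ and every $x\in P$ not an endpoint of $e$.}
\end{equation}
We choose the cycles according to the parity of $n$, using $|R(e)|+|R(\bar e)|=n-2$.

\medskip
{\bf Case 1.} $n=2m+1$. Take a partition of $E_{m-1}(P)$ from Theorem~\ref{thm:cycles}, and give each of its cycles weight $1$. One of $e,\bar e$ belongs to $E_{m-1}(P)$, so~\eqref{eq:need} follows from~\eqref{eq:q}. The total~\eqref{eq:total} is
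\[
\frac n3\binom{m+1}{2}=\frac{n(n^2-1)}{24}=\Delta(n).
\]

{\bf Case 2.} $n=2m$, where $m\ge2$. Take a partition of $E_{m-2}(P)$ and give each of its cycles weight $\frac{m+1}{2m}$. Take also a partition of $E_{m-1}(P)$ and give each of its cycles weight $\frac{m-1}{2m}$. Every edge of $E_{m-2}(P)$ lies in one cycle of each partition, and so has weight $1$. If one of $e,\bar e$ is in $E_{m-2}(P)$, then~\eqref{eq:need} again follows from~\eqref{eq:q}. Otherwise $|R(e)|=|R(\bar e)|=m-1$, both edges have weight $\frac{m-1}{2m}$, and $x$ is to the right of exactly one of them. The left side of~\eqref{eq:need} is then
\[
\frac{m-1}{2m}\Bigl(1+\frac{m+1}{m-1}\Bigr)=1.
\]
The total~\eqref{eq:total} is
\[
\frac n3\left(\frac{m+1}{2m}\binom m2+\frac{m-1}{2m}\binom{m+1}{2}\right)=\frac n3\cdot\frac{m^2-1}{2}=\frac{n(n^2-4)}{24}=\Delta(n).
\]
This proves Theorem~\ref{thm:frac}. \qed

\section{Proof of Theorem~\ref{thm:main}: integral colorings}\label{sec:main}

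The lower bound is~\eqref{eq:lower}. For the upper bound we apply Theorem~\ref{thm:frac} to all subsets of $P$ of a fixed size, average the resulting colorings, and round. Colorings of small subsets were also the building blocks in~\cite{FW}. The rounding uses Pippenger's extension of a theorem of Frankl and R\"odl~\cite{FR}, of which we need the following special case (see~\cite[Theorem 4.7.1]{AS}).

\begin{thm}[Pippenger]\label{thm:pip}
For every integer $r\ge2$ and every $a>0$ there are $\gamma\in(0,1)$ and $d_0$ with the following property. Let $H$ be an $r$-uniform hypergraph on a vertex set $V$, and let $|V|\ge d\ge d_0$. If all degrees of $H$ lie between $(1-\gamma)d$ and $(1+\gamma)d$ and all codegrees are less than $\gamma d$, then $H$ has a cover with at most $(1+a)|V|/r$ edges.
\end{thm}

Passing from a fractional cover with small weight on pairs to an integral cover is a standard use of this theorem; see Kahn~\cite{Kahn}. We give the details in our setting. Fix an odd integer $N\ge5$ and a real $a>0$, put $r=\binom N3+1$, and let $\gamma$ be as in Theorem~\ref{thm:pip}. Implied constants in this section depend only on $N$ and $a$, and $n$ is large in terms of these.

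\subsection{Averaging over subsets.}

For each $N$-element set $S\subset P$, Theorem~\ref{thm:frac} gives a fractional coloring $w_S$ of $G_S$ of total weight at most $\Delta(N)$. Subfamilies of packings are packings. So if a triangle receives weight more than $1$, we can transfer the excess from packings containing it to the same packings with that triangle removed. We can also add weight to the empty packing. Hence we may assume that $w_S$ has total weight exactly $\Delta(N)$ and gives weight exactly $1$ to each triangle of $S$. For a packing $I$ of $P$ put
\[
w(I)=\binom{n-3}{N-3}^{-1}\sum_S w_S(I),
\]
where $w_S(I)=0$ if $I$ uses a point outside $S$. This weighting has the following properties.

\begin{enumerate}
\item[(1)] Every packing of positive weight has at most $\binom N3=r-1$ triangles.
\item[(2)] The packings containing a given triangle have total weight $1$, since the triangle lies in $\binom{n-3}{N-3}$ of the sets $S$.
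\item[(3)] The packings containing two given distinct triangles have total weight $O(1/n)$. Indeed, the two triangles have at least four vertices between them, so they lie in at most $\binom{n-4}{N-4}$ of the sets $S$, and each of these contributes at most $\binom{n-3}{N-3}^{-1}$.
\item[(4)] The sum of all the weights is
\[
W=\Delta(N)\,\frac{\binom nN}{\binom{n-3}{N-3}}=\frac{\Delta(N)}{\binom N3}\binom n3=\frac{N+1}{4(N-2)}\binom n3 .
\]
\end{enumerate}

\subsection{Rounding.}

We first pad the packings to size $r$. By (2),
\[
z:=\sum_I w(I)\,(r-|I|)=rW-\binom n3 ,
\]
and by (1) we have $W\le z\le rW$, so $z=\Theta(n^3)$. Let $Z$ be a set of $\lceil z\rceil$ new elements, and let $V$ consist of $Z$ and the triangles of $P$. Then $|V|\le rW+1$. For each packing $I$ with $w(I)>0$, divide the weight $w(I)$ equally among the $r$-sets $I\cup Y$ with $Y\subset Z$ and $|Y|=r-|I|$. Call the resulting weighting $w'$.

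The $r$-sets containing a given triangle have total weight $1$. Those containing a given element of $Z$ have total weight $z/|Z|=1-O(n^{-3})$. The $r$-sets containing two given elements of $V$ have total weight $O(1/n)$. For two triangles this is (3); for a triangle and an element of $Z$ the total is at most $r/|Z|$; and for two elements of $Z$ it is at most $rz/(|Z|(|Z|-1))$. In particular, $w'(A)=O(1/n)$ for every $r$-set $A$.

Put $d=\sqrt n$. Form a random hypergraph $H$ on $V$ by including each $r$-set $A$ independently with probability $d\,w'(A)$, which is at most $1$ for large $n$. Each degree has expectation $(1-O(n^{-3}))d$, and each codegree has expectation $O(n^{-1/2})$. By Chernoff's inequality, a given degree or codegree violates the hypothesis of Theorem~\ref{thm:pip} with probability $e^{-\Omega(\sqrt n)}$. There are only $O(n^6)$ degrees and codegrees, so some choice of $H$ satisfies that hypothesis.

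This $H$ has a cover with at most $(1+a)|V|/r\le(1+a)(W+1)$ edges. Deleting the elements of $Z$ from these edges leaves packings that together contain every triangle of $P$. Therefore
\[
\chi(G_P)\le(1+a)\left(\frac{N+1}{4(N-2)}\binom n3+1\right)
\]
for all $n\ge n_0(N,a)$ and all sets $P$ of $n$ points. As $N$ can be taken arbitrarily large and $a$ arbitrarily small, $\chi(G_P)\le(\frac14+o(1))\binom n3$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:crossing}: pairwise crossing segments}\label{sec:crossing}

Let $n=2m$, and let $M$ be a set of $m$ pairwise crossing segments whose endpoints are the points of $P$. The vertices of a triangle of $P$ lie on either two or three segments of $M$. We use two colors for each pair and two colors for each triple of segments. For antipodal pairs of a regular polygon, this is the grouping used in~\cite[Appendix A]{FW}.

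Two segments of $M$ are the diagonals of a convex quadrilateral. The four triangles on their endpoints form the two triangulations of this quadrilateral, so two colors suffice for them.

Now take three segments $aa'$, $bb'$ and $cc'$ of $M$, and let $C$ be the convex cycle bounding the quadrilateral with diagonals $aa'$ and $bb'$. The eight triangles with one vertex on each segment are $T(e,c)$ and $T(e,c')$ for $e\in C$. The segment $cc'$ meets the quadrilateral, so no $e\in C$ has both $c$ and $c'$ in $R(e)$. Let $\pi$ be an order beginning with $c,c'$ and let $\pi'$ be an order beginning with $c',c$. If $c\notin R(e)$, then $T(e,c)$ is an inner triangle of $\PP(C,\pi)$. If $c\in R(e)$, then $c'\notin R(e)$, and $T(e,c)$ is an outer triangle of $\PP(C,\pi')$. The same holds with $c$ and $c'$ interchanged, so these two packings contain all eight triangles. Altogether
\[
\chi(G_P)\le2\binom m2+2\binom m3=\frac{m(m^2-1)}{3}=\Delta(n).
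\]

Finally, let $P$ be symmetric about the origin. By general position the origin is not in $P$, and the segments joining antipodal points cross pairwise, so we may take them as $M$. Choose a point $o$ very near the origin and on no line spanned by $P$. For each pair of segments, $o$ is interior to one triangle in each of the two triangulations of their quadrilateral. For each triple of segments, the vectors $a,b,c$ satisfy a linear relation with non-zero coefficients. Hence two of the eight triangles with vertices $\pm a,\pm b,\pm c$ contain the origin, and so also $o$, in their interior. This gives a clique of size $2\binom m2+2\binom m3=\Delta(n)$. \qed

\section{Concluding Remarks}\label{sec:remarks}

$\bullet$ What remains of Conjecture~\ref{conj:FW}(b) is the removal of the error term in Theorem~\ref{thm:main}. By Theorem~\ref{thm:frac}, a counterexample would have to be a point set with $\chi(G_P)>\chi_f(G_P)$. The whole loss occurs in Section~\ref{sec:main}, where we pass to subsets of bounded size and round, and this step gives no useful rate. A natural intermediate goal is the following.

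\begin{problem}
Prove that $\chi(G_P)\le n^3/24+O(n^2)$ for every set $P$ of $n$ points in general position.
\end{problem}

\medskip

$\bullet$ The proof of Conjecture~\ref{conj:FW}(a) in~\cite{FMOV} uses an orientation of the pairs that depends on the given clique. The orientation in Section~\ref{sec:frac} depends only on $P$. For odd $n$ it is the tournament $E_{(n-3)/2}(P)$, which Theorem~\ref{thm:cycles} splits into $(n^2-1)/8$ convex cycles. Their average length is $4n/(n+1)$, whatever the point set. The quadrilaterals of Section~\ref{sec:crossing} are the simplest instance of this.

\medskip

$\bullet$ The coloring problem makes sense in every dimension. Our proof of Theorem~\ref{thm:cycles} relies on the directions in the plane forming a circle, and we do not know a substitute for it in $\mathbb R^3$.

\begin{problem}
Let $d\ge3$. Can the $d$-simplices spanned by $n$ points in general position in $\mathbb R^d$ always be divided into $(2^{-d}+o(1))\binom{n}{d+1}$ families, each consisting of simplices with pairwise disjoint interiors?
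\end{problem}

\end{document}
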